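\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\CI{W^{2,2}_{\rm conf}}
\def\CL{W^{2,2}_{\rm conf,loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Blowup limits via branched coverings]
{Blowup limits of surfaces with bounded Willmore functional via branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Y.~Li. Along a subsequence, closed
surfaces of genus $g$ in $\R^n$ with bounded Willmore functional split into
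finitely many parts whose rescalings converge as varifolds to complete branched
immersed surfaces, and the total Gauss curvatures of the limits add up to
$2\pi(2-2g)$. We write each surface as a covering of the sphere of degree at
most $g+1$, and mark on the sphere a grid of boundedly many points away from
which no energy can concentrate. This replaces both Deligne--Mumford compactness
and the inductive extraction of bubbles, and it treats all genera at once.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:\Sigma\to\R^n$ be an immersion of a closed, connected, oriented surface
of genus $g$. Write $g_f$, $\mu_f$, $A_f$ and $K_f$ for its induced metric, area
measure, second fundamental form and Gauss curvature, and put
$H_f=\Delta_{g_f}f$. Its Willmore functional is
$$W(f)=\frac14\int_\Sigma|H_f|^2d\mu_f .$$
The Gauss equation and the Gauss--Bonnet formula give
\begin{equation}\label{AW}
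\int_\Sigma|A_f|^2d\mu_f=4W(f)+8\pi(g-1).
\end{equation}
We call the left side the energy. It is scale invariant, so a sequence with
bounded $W$ may carry curvature and topology at many different scales. One would
like to recover all of it by rescaling.

Simon \cite{S} studied minimizing sequences through an approximate
decomposition into graphs. Kuwert--Li \cite{KL} and Rivi\`ere \cite{R} used
conformal parametrizations instead, building on M\"uller--\v{S}ver\'ak \cite{MS}
and H\'elein \cite{H}. Chen--Li \cite{CL} described the Hausdorff limit when the
conformal structures degenerate. Y.~Li \cite{L} then included the parts that
shrink to points, and showed that no total Gauss curvature is lost. His result
is Theorem \ref{main} below.

The proof in \cite{L} treats spheres, tori and higher genus separately. It uses
Deligne--Mumford compactness, the collar lemma, a rescaled H\'elein theorem
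obtained by inversion and Simon's monotonicity formula, the structure theorems
for ends and branch points, and nested inductions to extract the bubbles. Wei
\cite{Wei} extended this scheme to branched immersions. Recently
Scharrer--Schlierf--West \cite{SSW} constructed a bubble graph for weak
immersions in $\R^3$ and matched its branch points with its ends. They use
Deligne--Mumford compactness, the Green function estimates of Laurain--Rivi\`ere
\cite{LR}, and the bubble--neck decomposition of Bernard--Rivi\`ere \cite{BR}.

The proof given here needs none of these tools. Apart from textbook facts and
the basic equations of a conformal immersion, it quotes only the small-energy
estimate on a disk, Theorem \ref{hardy}, on which the earlier proofs also rely.
We work in the following class.

\begin{defi}
Let $X$ be a Riemann surface. A map $f\in W^{2,2}_{\rm loc}(X,\R^n)$ is a
\emph{conformal immersion}, written $f\in\CL(X,\R^n)$, if in every holomorphic
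chart $g_f=e^{2\omega}|dw|^2$ with $\omega\in L^\infty_{\rm loc}$. We call
$\omega$ the conformal factor. We omit ``loc'' when the bounds are global.
\end{defi}

Every smooth immersion of an oriented surface is of this kind, for the complex
structure it induces.

\begin{defi}
A \emph{complete branched immersed surface} is a proper map
$f\in W^{2,2}_{\rm loc}(\overline X\setminus E,\R^n)$ of finite energy, where
$\overline X$ is a closed connected Riemann surface and $E$ is a finite,
possibly empty, set of \emph{ends}. It is required to be a conformal immersion
outside finitely many points, near each of which $g_f$ is comparable to
$|w|^{2b}|dw|^2$ for an integer $b\ge0$.
\end{defi}

Properness makes the induced metric complete. The varifold of $f$ is
$$V_f(\varphi)=\int\varphi\big(f(x),df(T_xX)\big)\,d\mu_f(x),\qquad
\varphi\in C_c(\R^n\times G(2,n)),$$
and local varifold convergence means convergence for every such $\varphi$.

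Our basic tool concerns a single surface. Here $D_r(z)$ is an open disk in $\C$.

\begin{thm}\label{grid}
Let $\Sigma$ be a closed connected Riemann surface of genus $g$, let
$f\in\CI(\Sigma,\R^n)$ have energy at most $\Lambda$, and let $0<\epsilon\le1$.
There are a holomorphic map $\psi:\Sigma\to\C\cup\{\infty\}$ of degree
$1\le d\le g+1$, and a set $P\subset\C$ with $2\le\#P\le C(g,\Lambda,\epsilon)$
containing the finite critical values of $\psi$, with the following properties.
Put
$$g_f=e^{2u}|d\psi|^2,\qquad \rho(z)=\dist(z,P).$$
Then for every $z\in\C\setminus P$:
\begin{itemize}
\item[(1)] the energy of $f$ on $\psi^{-1}(D_{\rho(z)/2}(z))$ is at most $\epsilon$;
\item[(2)] the oscillation of $u$ on each of the $d$ components of
$\psi^{-1}(D_{\rho(z)/4}(z))$ is at most $C(n,g,\Lambda)$.
\end{itemize}
\end{thm}

For a sequence of surfaces, it then remains only to see how boundedly many
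points cluster in the plane. Over each cluster we obtain limit surfaces. On each
neck between clusters, the conformal factor is within a bounded distance of a
linear function with nonzero integer slope. The slopes cancel when we add the
Gauss--Bonnet formulas of the limits, and their signs tell us to which part each
neck should be assigned. This yields the main theorem of \cite{L}.

\begin{thm}\label{main}
Let $\Sigma_k$ be closed connected Riemann surfaces of genus $g$, and let
$f_k\in\CI(\Sigma_k,\R^n)$ satisfy $\sup_kW(f_k)<\infty$. After passing to a
subsequence, there are partitions into disjoint connected sets
$$\Sigma_k=\Sigma_k^1\cup\dots\cup\Sigma_k^m,$$
points $p_k^i\in f_k(\Sigma_k^i)$ and numbers $\lambda_k^i>0$, such that
$(f_k|_{\Sigma_k^i}-p_k^i)/\lambda_k^i$ converges locally in the sense of
varifolds to a complete branched immersed surface $f^i$, and
$$\sum_{i=1}^m\int K_{f^i}\,d\mu_{f^i}=2\pi(2-2g),\qquad
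\sum_{i=1}^mW(f^i)\le\liminf_{k\to\infty}W(f_k).$$
Moreover, let $X_i$ be the domain of $f^i$ minus a suitable finite set. There are
holomorphic embeddings $\phi_k^i$, of domains exhausting $X_i$ into $\Sigma_k^i$,
such that $(f_k\circ\phi_k^i-p_k^i)/\lambda_k^i\rightharpoonup f^i$ weakly in
$W^{2,2}_{\rm loc}(X_i)$.
\end{thm}

\begin{rem}
Several ingredients have precedents. Adding marked points to absorb bubbles goes
back to Gromov \cite{G}. Coverings of degree at most $g+1$ were used for uniform
estimates by Yang--Yau \cite{YY}, and the degenerations in Section 5 are
admissible covers \cite{HM} of the usual tree of clusters \cite{FM}. Our grid is
an elementary $\epsilon$-net in the sense of \cite{HW}. Estimates for the
conformal factor that are uniform in the conformal class are proved in
\cite{LR,LS}; we get the version we need by the truncation method of
Boccardo--Gallou\"et \cite{BG}. The closest relatives of Proposition \ref{neck}
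are \cite[Lemma V.3]{BR}, \cite[Theorem 2.1]{MR} and \cite[Lemma 2.1]{SSW}, and
the idea of watching whether the slope crosses a half-integer is from \cite{L}.
Lemma \ref{ends} is an easy special case of results in \cite{Wh,MS,KL}, and its
rescaling argument follows \cite{KL}. What we add is the combination of the
covering with the grid, and the direct proofs of the two estimates in Sections 3
and 4.
\end{rem}

\section{Preliminaries}

\subsection{The estimate on a disk}
For a conformal immersion with $g_f=e^{2\omega}|dw|^2$ one has
$\omega\in W^{1,2}_{\rm loc}$ and, in the weak sense,
\begin{equation}\label{basic}
|\nabla f|^2=2e^{2\omega},\qquad \Delta f=e^{2\omega}H_f,\qquad
-\Delta\omega=K_fe^{2\omega}.
\end{equation}
Also $|K_f|\le\frac12|A_f|^2$ and $|H_f|^2\le2|A_f|^2$, and \eqref{AW} remains
true; see \cite[Section 2]{KL}. Oscillations and pointwise bounds of conformal
factors are understood up to null sets. The following estimate is due to
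M\"uller--\v{S}ver\'ak \cite{MS}. For this form see \cite[Section 2.1]{KL}
(Corollary 2.4 in the arXiv version).

\begin{thm}\label{hardy}
Let $D$ be the unit disk. If $f\in\CI(D,\R^n)$ has energy at most $1$, then
there is a function $v$ with $-\Delta v=K_fe^{2\omega}$ in $D$ and
$\|v\|_{L^\infty(D)}\le C(n)$.
\end{thm}

\subsection{Weak convergence}

\begin{lem}\label{weak}
Let $f_k$ be conformal immersions of domains exhausting a connected Riemann
surface $X$. Suppose that their energies are bounded, that $f_k(x_0)$ is bounded
for some $x_0$, and that their conformal factors are locally uniformly bounded.
Then a subsequence converges to some $f\in\CL(X,\R^n)$, weakly in
$W^{2,2}_{\rm loc}$ and locally uniformly, with $df_k\to df$ a.e. On each compact
subset of $X$ the varifolds converge, and $W$ and the energy are lower
semicontinuous.
\end{lem}

\begin{proof}
By \eqref{basic}, $\nabla f_k$ is bounded in $L^\infty_{\rm loc}$ and
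$\Delta f_k$ in $L^2_{\rm loc}$. So $f_k$ is bounded in $W^{2,2}_{\rm loc}$, and
Rellich's theorem gives the subsequence. The conformal factors and tangent planes
converge a.e., and are locally uniformly bounded. Hence $f$ is a conformal
immersion, the varifolds converge by dominated convergence, and
$e^{-\omega_k}(\nabla^2f_k)^\perp\rightharpoonup e^{-\omega}(\nabla^2f)^\perp$
in $L^2_{\rm loc}$. The last tensor has squared norm $|A_f|^2e^{2\omega}$, and
its trace has squared norm $|H_f|^2e^{2\omega}$. This gives the semicontinuity.
\end{proof}

\subsection{Punctures and the Gauss--Bonnet formula}
Let $S^1=\R/2\pi\Z$. If $g_f=e^{2\omega}(dt^2+d\theta^2)$ on a cylinder
$I\times S^1$, let $\bar\omega(t)$ be the mean of $\omega(t,\cdot)$. By
\eqref{basic},
\begin{equation}\label{ode}
\bar\omega''(t)=-\frac1{2\pi}\int_{S^1}K_fe^{2\omega}d\theta .
\end{equation}
In particular $\bar\omega\in C^1$. Near a puncture, take a holomorphic coordinate
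$w=e^{-(t+\ii\theta)}$ centered there. We say that the puncture has \emph{slope}
$s$ if $\omega=st+O(1)$ as $t\to+\infty$, that is, if $g_f$ is comparable to
$|w|^{-2s-2}|dw|^2$. Deleting a regular point produces a puncture of slope $-1$.

\begin{lem}\label{ends}
Let $X$ be a closed connected Riemann surface minus finitely many punctures. Let
$f\in\CL(X,\R^n)$ have finite energy and an integer slope $s_p$ at each puncture
$p$. Then every $s_p$ is nonzero, $f$ extends over the punctures of negative slope
to a complete branched immersed surface, and
\begin{equation}\label{GB}
\int_XK_f\,d\mu_f=2\pi\Big(\chi(X)-\sum_ps_p\Big).
\end{equation}
\end{lem}

\begin{proof}
Fix a puncture and write $s=s_p$. If $s<0$, then in the coordinate $w$ we have
$\nabla f\in L^\infty$ and $\Delta f\in L^2$ on a punctured disk. Since
$\nabla f$ is bounded, the equation for $\Delta f$ holds across $w=0$. So $f$ is
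in $W^{2,2}$ there, and $b=-s-1$.

Let $s\ge0$, and take any sequence $t_j\to+\infty$. Put
$$F_j(t,\theta)=\begin{cases}f(t_j+t,\theta)-f(t_j,0)&\text{if }s=0,\\
e^{-st_j}f(t_j+t,\theta)&\text{if }s>0.\end{cases}$$
For $s>0$, integrating $|\nabla f|\le Ce^{st}$ gives $|f|\le Ce^{st}$. In both
cases Lemma \ref{weak} gives a subsequential limit $F$ on $\R\times S^1$. It has
zero energy, so it is harmonic, and
$$C^{-1}e^{st}\le|F_\theta|\le Ce^{st}.$$
If $s=0$, the bounded harmonic map $F_\theta$ is constant. It then vanishes
because $F$ is periodic in $\theta$, a contradiction. If $s>0$, then
$|F|\le Ce^{st}$ on the whole cylinder, so by Fourier expansion
$F=e^{st}(v_1\cos s\theta+v_2\sin s\theta)$ with $v_1,v_2\in\R^n$. Thus
$s|F(0,\theta)|=|F_\theta(0,\theta-\frac{\pi}{2s})|\ge C^{-1}$, and
$\min_\theta|f(t_j,\theta)|\to\infty$ along the subsequence. As $t_j$ was
arbitrary, $|f|\to\infty$ at the puncture. This proves properness.

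Finally, choose a smooth conformal metric on $X$ that equals $dt^2+d\theta^2$
near each puncture. Its total curvature is $2\pi\chi(X)$. Integrating the
Liouville equation for $g_f$ relative to this metric, over the complement of the
sets $\{t>T\}$, shows that the integral of $K_f$ there is
$2\pi\chi(X)-2\pi\sum_p\bar\omega_p'(T)$. By \eqref{ode} each $\bar\omega_p'(T)$
has a limit as $T\to\infty$, and this limit can only be $s_p$.
\end{proof}

\section{Proof of Theorem \ref{grid}}

By Riemann--Roch, $\Sigma$ carries a nonconstant meromorphic function $\psi$ with
a single pole, of order $d\le g+1$. The form $d\psi$ has a pole of order $d+1$,
and hence $2g+d-1$ zeros counted with multiplicity.

\medskip\noindent\emph{The grid.}
Let $\nu$ be the image of the measure $|A_f|^2\mu_f$ under $\psi$. It has mass at
most $\Lambda$ and vanishes on lines. Choose at least two and at most
$\Lambda/\epsilon+2$ vertical lines that cut $\C$ into strips and half-planes of
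mass at most $\epsilon$. Do the same with horizontal lines. Let $P$ consist of
the crossing points of these lines and the finite critical values of $\psi$.

If $D_{\rho(z)/2}(z)$ met both a vertical and a horizontal line, their crossing
point would be within $\rho(z)/\sqrt2$ of $z$, contrary to the definition of
$\rho$. So this disk misses all the lines of one family, and has mass at most
$\epsilon$. This is (1).

\medskip\noindent\emph{The oscillation.}
In a chart, $u=\omega-\log|\psi'|$. So on $\Sigma$ we have $-\Delta u=\sigma$,
where
$$\sigma=K_f\mu_f+2\pi\sum_x\ord_x(d\psi)\,\delta_x,\qquad
|\sigma|(\Sigma)\le M:=\frac\Lambda2+2\pi(4g+2).$$
Let $\Theta(y)=\int_0^y(1+|\tau|)^{-3/2}d\tau$, so that $|\Theta|\le2$. For
$c\in\R$, test the equation with $\Theta(\max\{-T,\min\{u-c,T\}\})$. This is
allowed: the function is bounded, lies in $W^{1,2}$, and is constant near each
zero and pole of $d\psi$, where $u\to\pm\infty$. Letting $T\to\infty$ gives
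$$\int_\Sigma\frac{|\nabla u|^2}{(1+|u-c|)^{3/2}}\le2M .$$
With $\Psi(y)=\sgn(y)\big((1+|y|)^{1/4}-1\big)$, this reads
\begin{equation}\label{trunc}
\int_\Sigma|\nabla\Psi(u-c)|^2\le M/8\qquad\text{for every }c\in\R .
\end{equation}
The left side is conformally invariant, so the bound holds in any chart.

Use $\psi$ and an affine map to identify a component of
$\psi^{-1}(D_{\rho(z)/2}(z))$ with the unit disk $D$. Up to an additive constant,
$u$ is the conformal factor in this chart. By continuity, choose $c$ with
$\int_D\Psi(u-c)=0$. The Sobolev--Poincar\'e inequality and \eqref{trunc} bound
$\Psi(u-c)$ in $L^4(D)$. Since $|y|\le(1+|\Psi(y)|)^4$, we get
$\|u-c\|_{L^1(D)}\le C$. By (1), Theorem \ref{hardy} provides $v$ with $|v|\le C$
and $u-c-v$ harmonic. The mean value property now gives $|u-c|\le C$ on the disk
of radius $\frac12$. This is (2). \qed

\medskip
We shall use (2) through a simple observation. If a connected region is covered
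by $L$ open sets, on each of which $u$ has oscillation at most $C$, then its
oscillation on the region is at most $LC$.

\section{Analysis of the neck}

For a conformal immersion of $I\times S^1$, put
$$\mathcal E(t)=\int_{S^1}|A_f|^2e^{2\omega}\,d\theta .$$
The first lemma expresses the fact that the holonomy of a short loop of planes is
quadratic in its length.

\begin{lem}\label{holonomy}
For a.e.\ $t$ we have $\dist(\bar\omega'(t),\Z)\le\mathcal E(t)$.
\end{lem}

\begin{proof}
Let $\xi=e^{-\omega}(f_t+\ii f_\theta)\in\C^n$, so that $|\xi|^2=2$. For a.e.\ $t$
it is absolutely continuous in $\theta$. Differentiating the conformality
relations gives
$$\xi_\theta=-\ii\,\omega_t\,\xi+e^{-\omega}(f_{t\theta}+\ii f_{\theta\theta})^\perp .$$
Put $\eta(\theta)=\exp\big(\ii\int_0^\theta\omega_t\big)\,\xi(t,\theta)$. Then
$\eta'$ is orthogonal to $\eta$ for the Hermitian product,
$|\eta'|\le e^\omega|A_f|$, and $\eta(2\pi)=e^{2\pi\ii\bar\omega'(t)}\eta(0)$.
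Therefore
\begin{align*}
2\,\big|e^{2\pi\ii\bar\omega'(t)}-1\big|
&=\big|\langle\eta(2\pi)-\eta(0),\eta(0)\rangle\big|
=\Big|\int_0^{2\pi}\langle\eta'(\theta),\eta(0)-\eta(\theta)\rangle\,d\theta\Big|\\
&\le\Big(\int_0^{2\pi}|\eta'|\Big)^2\le2\pi\mathcal E(t).
\end{align*}
Now use $|e^{2\pi\ii x}-1|\ge4\dist(x,\Z)$.
\end{proof}

Choose $L=L(g)$ so that each annulus $\{1\le|z|\le e^l\}$, $l=1,\dots,g+1$, is
covered by $L$ disks $D_{|z|/8}(z)$ centered in it. From now on we apply Theorem
\ref{grid} with $\epsilon=1/(4L)$.

Let $\mathcal A=\{r<|z-a|<r'\}$, where $0\le r<r'\le\infty$ and $r'>e^{g+1}r$, and
assume that
\begin{equation}\label{far}
\rho(z)\ge\tfrac12|z-a|\qquad\text{on }\mathcal A .
\end{equation}
Each component of $\psi^{-1}(\mathcal A)$ is an unbranched covering of
$\mathcal A$, of some degree $l\le d$. It is therefore a cylinder $I\times S^1$
with $|I|>1$, on which $\psi-a=e^{l(t+\ii\theta)}$.

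\begin{pro}\label{neck}
On such a component there are $s\in\Z$ and $c\in\R$ with
$$|s|\le C,\qquad|\omega-st-c|\le C\quad\text{on }I\times S^1,$$
where $C$ depends only on $n$, $g$ and $\Lambda$.
\end{pro}

\begin{proof}
Let $I'\subset I$ be a closed interval of length $1$. By \eqref{far},
$\psi(I'\times S^1)$ is covered by $L$ disks $D_{\rho(z)/4}(z)$. Since
$\omega=u+lt+\log l$, Theorem \ref{grid} gives
\begin{equation}\label{unit}
\int_{I'}\mathcal E\,dt\le\frac14,\qquad
\operatorname*{osc}_{I'\times S^1}\omega\le C .
\end{equation}
By Lemma \ref{holonomy}, $\bar\omega'$ is within $\frac14$ of an integer somewhere
in $I'$. By \eqref{ode}, it varies by at most $\frac1{16\pi}$ on $I'$. So the
continuous function $\bar\omega'$ is never a half-integer, and the integer $s$
nearest to it is the same throughout $I$. Lemma \ref{holonomy} now gives
$$\int_I|\bar\omega'-s|\,dt\le\int_I\mathcal E\,dt\le\Lambda .$$
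Thus $\bar\omega-st$ has oscillation at most $\Lambda$ on $I$. Both assertions
follow from this and the second bound in \eqref{unit}.
\end{proof}

\section{Proof of Theorem \ref{main}}

By \eqref{AW} the energies are bounded by some $\Lambda$. Apply Theorem
\ref{grid} to each $f_k$ to obtain $\psi_k$, $P_k$, $\rho_k$ and $u_k$. We pass to
subsequences freely. In particular, the degree $d$ is fixed, and
$P_k=\{z_k^1,\dots,z_k^N\}$ with $N\ge2$ fixed. Assertions involving a parameter
$R$ are meant for $k\ge k(R)$. Constants may depend on the sequence but not on
$k$, and they depend on $R$ only where indicated.

\subsection{Clusters in the plane}
For a nonempty $J\subset\{1,\dots,N\}$, put
$$a_k^J=z_k^{\min J},\qquad r_k^J=\diam\{z_k^j:j\in J\}.$$
If $\#J\ge2$, put $\zeta_k^J(z)=(z-a_k^J)/r_k^J$. We may assume that
$\zeta_k^J(z_k^j)$ converges for each $j\in J$. The set $Q^J$ of these limits has
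diameter $1$. Grouping the indices by their limits thus splits $J$ into at least
two \emph{children}, one for each point of $Q^J$.

Starting from $\{1,\dots,N\}$, we obtain a finite tree whose leaves are the
singletons. Let $\hat J$ be the parent of a vertex $J$, with the convention
$r_k^{\hat J}=\infty$ for the root. Then $r_k^J/r_k^{\hat J}\to0$, and for some
$c>0$ and all large $k$,
\begin{equation}\label{sep}
|z_k^j-a_k^J|\le r_k^J\quad(j\in J),\qquad
|z_k^j-a_k^J|\ge c\,r_k^{\hat J}\quad(j\notin J).
\end{equation}
The second inequality holds because $j$ and $J$ lie in different children of some
ancestor of $J$.

Fix $R_0\ge\max\{4,4/c\}$ so large that, for each $Q^J$, the closed disks of
radius $2/R_0$ about its points are disjoint. By \eqref{sep}, the annuli
$$\mathcal A_k^J=\Big\{\frac{R_0}2\,r_k^J<|z-a_k^J|<\frac2{R_0}\,r_k^{\hat J}\Big\}$$
satisfy \eqref{far}. For $R\ge R_0$ and each vertex $J$ that is not a leaf, put
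$$B^J(R)=\{\zeta:|\zeta|\le R,\ \dist(\zeta,Q^J)\ge1/R\},$$
and call $(\zeta_k^J)^{-1}(B^J(R))$ the \emph{block} of $J$. On this block,
$\rho_k\ge c(R)\,r_k^J$ with $c(R)>0$.

The block of a child lies in the corresponding hole of the block of its parent.
So the blocks are disjoint, and their complement in $\C\setminus P_k$ has one
component for each vertex $J$. This component is a punctured disk about $z_k^j$ if
$J=\{j\}$, a punctured disk about $\infty$ if $J$ is the root, and an annulus
between two blocks otherwise. It is contained in $\mathcal A_k^J$, and the
inclusion is a homotopy equivalence.

\subsection{The limit domains}
Over $B^J(R)$, the map $\zeta_k^J\circ\psi_k$ is an unbranched $d$-sheeted
covering. As $\pi_1(B^J(R_0))$ is finitely generated, $B^J(R_0)$ has only finitely
many such coverings up to isomorphism. It is also a deformation retract of
$B^J(R)$ and of $\C\setminus Q^J$. We may therefore assume that, over $B^J(R_0)$,
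all our coverings are identified with one fixed covering of $\C\setminus Q^J$.
The identifications extend uniquely over $B^J(R)$.

List the connected components of these fixed coverings, for all $J$, as
$$\zeta:X_i\to\C\setminus Q^J,\qquad J=J(i),\quad i=1,\dots,m.$$
Each $X_i$ is a closed Riemann surface with finitely many punctures, which lie
over $Q^J\cup\{\infty\}$. The set $X_i(R)=\zeta^{-1}(B^J(R))$ is compact and
connected, and has one boundary circle for each puncture. We have holomorphic
embeddings
$$\phi_k^i:X_i(R)\to\Sigma_k,\qquad\zeta_k^J\circ\psi_k\circ\phi_k^i=\zeta,$$
which have disjoint images and are compatible as $R$ increases.

The rest of $\Sigma_k$ lies over the annuli and disks between the blocks, and
$\psi_k$ can branch there only over the punctures of those disks. So it consists
of open annuli, which we call \emph{necks}, and open disks, which we call
\emph{caps}. The center of a cap is its unique point over $P_k\cup\{\infty\}$.
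A neck adjoins two punctures and a cap adjoins one, and every puncture occurs
exactly once. This pattern is independent of $R$, and we may assume it is
independent of $k$. If there are $\kappa$ caps, then
\begin{equation}\label{euler}
2-2g=\sum_{i=1}^m\chi(X_i)+\kappa .
\end{equation}

\subsection{The limit surfaces}
Since $\rho_k\ge c(R)r_k^J$ on the block of $J$, Theorem \ref{grid}(2) shows that
$u_k\circ\phi_k^i$ has oscillation at most $C(R)$ on $X_i(R)$. Fix
$x_i\in X_i(R_0)$ and put $p_k^i=f_k(\phi_k^i(x_i))$. Choose $\lambda_k^i>0$ so
that
$$f_k^i=\frac{f_k\circ\phi_k^i-p_k^i}{\lambda_k^i}$$
gives $X_i(R_0)$ area $1$. The conformal factors of $f_k^i$ are then locally
uniformly bounded. By Lemma \ref{weak}, $f_k^i\rightharpoonup f^i$ for some
$f^i\in\CL(X_i,\R^n)$ of energy at most $\Lambda$. As the sets $\phi_k^i(X_i(R))$
are disjoint, lower semicontinuity and $R\to\infty$ give
$$\sum_iW(f^i)\le\liminf_{k\to\infty}W(f_k).$$

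Let $p$ be a puncture of $X_i$, let $J=J(i)$, and let $l$ be the degree of $\zeta$
at $p$. Consider the adjoining neck, or cap minus its center, for $R=R_0$. On it,
write $\zeta$ for $\zeta_k^J\circ\psi_k$ and define coordinates by
$$e^{l(t+\ii\theta)}=\begin{cases}\zeta&\text{if $p$ lies over }\infty,\\
(\zeta-q_k)^{-1}&\text{if $p$ lies over }q\in Q^J.\end{cases}$$
Here $q_k=\zeta_k^J(a_k^{J'})\to q$, where $J'$ is the child of $J$ belonging to
$q$. Up to sign and translation, these are the coordinates of Proposition
\ref{neck} over $\mathcal A_k^J$ or $\mathcal A_k^{J'}$, respectively. So along a
subsequence there is an integer $s_p$ such that the conformal factor $\omega_k$ of
$f_k/\lambda_k^i$ satisfies $|\omega_k-s_pt-c_k|\le C$. The constants $c_k$ are
bounded, because $\omega_k$ and $t$ are bounded on the part lying in
$\phi_k^i(X_i(2R_0))$. Hence
\begin{equation}\label{slope}
|\omega_k-s_pt|\le C\qquad\text{on the whole neck or cap.}
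\end{equation}
Equivalently, the metric is uniformly comparable to
$|\zeta|^{2s_p/l-2}|d\zeta|^2$ in the first case, and to
$|\zeta-q_k|^{-2s_p/l-2}|d\zeta|^2$ in the second. These bounds pass to the limit,
since $q_k\to q$ and $df_k^i\to df^i$ a.e. Thus $f^i$ has slope $s_p$ at $p$. By
Lemma \ref{ends}, every $s_p$ is nonzero and $f^i$ extends to a complete branched
immersed surface.

\subsection{Total curvature}
If a neck adjoins $p$ and $p'$, the two coordinates $t$ run in opposite
directions. Both slopes come from the same integer in Proposition \ref{neck}, so
$s_p+s_{p'}=0$. If a cap adjoins $p$, then $e^{-(t+\ii\theta)}$ is a holomorphic
coordinate at its center. The center is a regular point of $f_k$, so
\eqref{slope} forces $s_p=-1$. Hence the sum of all the slopes is $-\kappa$.
Adding the formulas \eqref{GB} and using \eqref{euler}, we get
$$\sum_i\int K_{f^i}\,d\mu_{f^i}=2\pi\Big(\sum_i\chi(X_i)+\kappa\Big)=2\pi(2-2g).$$

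\subsection{The partition}
Each neck or cap adjoins exactly one puncture $p$ with $s_p<0$. Assign it to the
index $i$ for which $p$ is a puncture of $X_i$. Let $\Sigma_k^i(R)$ be the union of
$\phi_k^i(X_i(R))$ and the necks and caps assigned to $i$. These connected sets
partition $\Sigma_k$.

On a neck or cap assigned to $i$, taken with parameter $R$, we have
$t\ge l^{-1}\log(R/2)$ and $s_p\le-1$. By \eqref{slope}, its area for
$f_k/\lambda_k^i$ is at most
\begin{equation}\label{area}
C\int_{l^{-1}\log(R/2)}^\infty e^{-2t}\,dt\le CR^{-2/d}.
\end{equation}
Since $f^i$ is proper and has locally finite area, $V_{f^i}$ is a Radon measure.
By Lemma \ref{weak} and dominated convergence,
$$V_{f_k^i|X_i(R)}\xrightarrow[k\to\infty]{}V_{f^i|X_i(R)}
\xrightarrow[R\to\infty]{}V_{f^i}.$$
Local convergence of nonnegative Radon measures is metrizable. So if
$R_k\to\infty$ slowly enough, then $k\ge k(R_k)$ and
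$V_{f_k^i|X_i(R_k)}\to V_{f^i}$ for every $i$. Put $\Sigma_k^i=\Sigma_k^i(R_k)$. By
\eqref{area}, the rescaled area of $\Sigma_k^i\setminus\phi_k^i(X_i(R_k))$ tends to
$0$. Thus $(f_k|_{\Sigma_k^i}-p_k^i)/\lambda_k^i$ converges to $f^i$ locally as
varifolds, and the theorem is proved. \qed

\section{A remark on trivial limits}

The construction gives $m\le d(N-1)$, a bound depending only on $g$ and $\Lambda$.
It need not be economical, since the grid may produce limits such as planes. Any
limit that has an end and zero total curvature can be discarded, as follows.

Let $p$ be an end of $f^i$. Since $s_p>0$, it adjoins a neck, and this neck is
assigned to another index $i'$. Let $t$ and $t'$ be the two coordinates on the
neck. Their sum is the constant $l^{-1}\log(r_k^{\hat J}/r_k^J)$, where the neck
lies over $\mathcal A_k^J$. Comparing \eqref{slope} for the two punctures gives
$$\log(\lambda_k^{i'}/\lambda_k^i)=s_p(t+t')+O(1)\to+\infty .$$
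The area of $\Sigma_k^i(R)$ is at most $C(R)(\lambda_k^i)^2$. If $R_k$ grows slowly
enough, the area of $\Sigma_k^i$ is therefore $o((\lambda_k^{i'})^2)$, and we can
merge $\Sigma_k^i$ into $\Sigma_k^{i'}$ without changing the limit $f^{i'}$. After
finitely many such mergers, Theorem \ref{main} holds with every $f^i$ either
compact or of nonzero total curvature.

\end{document}
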